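\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Berry--Esseen Bound and Cram\'er-type Moderate Deviation\\ for Asymptotically Chi-square Statistics with the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
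\maketitle

\noindent{\bf Abstract:}
Let $W$ be a standardized sum of $n$ independent random vectors in $\R^d$, and let $Z$ be standard normal. Consider $T=nH(W/\sqrt n)$, where $H$ is smooth near the origin and its Taylor series begins with a positive semidefinite quadratic form $Q[\cdot]$ of rank at least five. Under bounded fourth moments we prove
\[
\sup_{y}|\P(T>y)-\P(Q[Z]>y)|\le \frac Cn,
\]
and under bounded exponential moments we prove
\[
\left|\frac{\P(T>x^2)}{\P(Q[Z]>x^2)}-1\right|\le C\,\frac{1+x^6}{n},\qquad 0\le x\le n^{1/6}.
\]
Cram\'er's condition is not assumed, so the data may be discrete. Without that condition, such bounds were known for exact quadratic forms. Our result covers Hotelling's $T^2$ and the power divergence statistics, and it gives Wilks's theorem with error $O(1/n)$ in regular parametric models with at least five degrees of freedom. The rate, the number five and the range of $x$ cannot be improved. The proof extracts a five-dimensional lattice factor from the law of the sum and estimates exponential sums over thin boxes tangent to the level set of the statistic.

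\medskip
\noindent{\bf AMS 2020 subject classification:} 60F05, 60F10, 62E17, 11P21

\noindent{\bf Keywords and phrases:} Chi-square approximation, geometry of numbers, likelihood ratio, moderate deviations, smooth function model.

\section{Introduction and Main Result}

Let $W=n^{-1/2}\sum_{i=1}^nX_i$, where the $X_i$ are i.i.d.\ in $\R^d$ with mean zero, identity covariance and finite fourth moments. Let $Z\sim N(0,I_d)$, and write $Q[w]=\ip{Qw}{w}$ for a symmetric matrix $Q$. \citet{Es45} showed that the law of $|W|^2$ approaches its limit at the rate $n^{-d/(d+1)}$. For nonsingular $Q$, the optimal bound
\begin{equation}\label{gz}
\sup_y|\P(Q[W]>y)-\P(Q[Z]>y)|\le \frac Cn
\end{equation}
is due to \citet{BG97} for $d\ge9$ and to \citet{GZ14} for $d\ge5$. \citet{NSSU26} recently gave a version for balls and non-identically distributed summands, with constants governed by the effective rank; it needs rank at least six. \citet{FLS23} found the counterpart of \eqref{gz} for relative errors. If $Q$ is positive definite, $d\ge5$ and $X_1$ has an exponential moment, their theorem gives, for some $c>0$,
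\begin{equation}\label{fls}
\left|\frac{\P(Q[W]>x^2)}{\P(Q[Z]>x^2)}-1\right|\le C\,\frac{1+x^6}{n},\qquad 0\le x\le cn^{1/6}.
\end{equation}

Most statistics that are calibrated by a chi-square law are not quadratic forms. The likelihood ratio, Hotelling's $T^2$ and Pearson's statistic with estimated cell probabilities have expansions
\begin{equation}\label{exp}
T=Q[W]+\frac{P(W)}{\sqrt n}+O\Big(\frac{|W|^4}{n}\Big),
\end{equation}
where $P$ is a cubic form. Usually $Q$ is singular, because $W$ contains coordinates, such as sample covariances, that enter only through the higher terms. Treating $P(W)/\sqrt n$ as a remainder gives at best the rate $n^{-1/2}$. \citet{CG79} obtained expansions in powers of $1/n$, but under smoothness assumptions of Cram\'er's kind, which exclude discrete data.

Without such assumptions, the available bounds lose a power of $n$. \citet{Ma75} extended Esseen's rate to smooth convex bodies of positive curvature. For the power divergence statistics of a multinomial sample with $k$ cells, which include the likelihood ratio, \citet{UZ09} proved the rate $n^{-1+1/k}$. The refinements surveyed in \citet[Section 2.2]{PU21} give
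\begin{equation}\label{pd}
O\big(n^{-1+6/(7k-3)}\big)\quad(4\le k\le8),\qquad O\big(n^{-1+5/(6k-4)}\big)\quad(k\ge9).
\end{equation}
Puchkin and Ulyanov identify the cubic term as the obstacle, and recover $1/n$ up to logarithms by randomizing the statistic. For smooth test functions, \citet{Ga21} obtained the rate $1/n$ for power divergences, and \citet{AR20} obtained $n^{-1/2}$ for general likelihood ratios. Moderate deviations for Hotelling's statistic were proved by \citet{LS13} and \citet{LSSX26}, who work under much weaker moment conditions than those needed for a $1/n$ rate.

We show that the higher terms in \eqref{exp} do not affect the rate, the range of $x$ or the required dimension.

\begin{theorem}\label{main}
Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$ with $\E X_i=0$, and suppose that $W=n^{-1/2}\sum_iX_i$ has covariance $I_d$. Let $Q$ be positive semidefinite, with largest eigenvalue $1$ and rank $r\ge5$. Let $P$ be a cubic form with coefficients bounded by $L$, and let $H:\R^d\to[-\infty,\infty]$ be a Borel function with
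\[
|H(u)-Q[u]-P(u)|\le L|u|^4\qquad\text{for }|u|\le 1/L.
\]
Put $T=nH(W/\sqrt n)$.
\begin{itemize}
\item[(i)] If $\max_i\E|X_i|^4\le c_0$, then
\[
\sup_{y\in\R}|\P(T>y)-\P(Q[Z]>y)|\le\frac Cn .
\]
\item[(ii)] If $\max_i\E e^{t_0|X_i|}\le c_0$ for some $t_0>0$, then for $0\le x\le n^{1/6}$,
\[
\left|\frac{\P(T>x^2)}{\P(Q[Z]>x^2)}-1\right|\le C\,\frac{1+x^6}{n}.
\]
\end{itemize}
Here $C$ depends only on $d$, $L$, $c_0$, the smallest positive eigenvalue of $Q$ and, in \textup{(ii)}, on $t_0$.
\end{theorem}

As a consequence we obtain the sharp rate in Wilks's theorem. Let $\Omega\subset\R^k$ be open, and let $\Omega_0\subset\Omega$ be a smooth submanifold of codimension $r$, possibly a single point. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with density $f(\cdot,\vartheta_0)$, $\vartheta_0\in\Omega_0$, with respect to any $\sigma$-finite measure. Put $l_i(\vartheta)=\log f(\xi_i,\vartheta)$ and
\[
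T_{\rm LR}=2\sup_{\Omega}\sum_{i=1}^nl_i-2\sup_{\Omega_0}\sum_{i=1}^nl_i .
\]
We use the following regularity conditions.
\begin{itemize}
\item[(R1)] $l_1$ is almost surely $C^4$ on a fixed neighborhood $\mathcal N$ of $\vartheta_0$. Its derivatives of orders $1,2,3$ at $\vartheta_0$ have finite fourth moments, and $\E\sup_{\mathcal N}|\nabla^4l_1|^2<\infty$.
\item[(R2)] At $\vartheta_0$, $\E\nabla l_1=0$ and $\Cov(\nabla l_1)=-\E\nabla^2l_1=:\mathcal I$ is positive definite.
\item[(R3)] For each neighborhood of $\vartheta_0$, with probability $1-O(1/n)$, neither supremum changes when it is restricted to that neighborhood.
\end{itemize}
Condition (R3) follows from the other two when $\Omega$ is convex and $l_1$ is concave, as in logistic and Poisson regression.

\begin{corollary}\label{wilks}
If \textup{(R1)--(R3)} hold and $r\ge5$, then $\sup_y|\P(T_{\rm LR}>y)-\P(\chi^2_r>y)|=O(1/n)$.
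\end{corollary}

\begin{remark}
Both parts of Theorem \ref{main} apply to every power divergence statistic with $k\ge6$ cells of fixed positive probability, so that \eqref{pd} improves to $O(1/n)$. They also apply to the Pearson and likelihood ratio tests of independence in contingency tables with at least five degrees of freedom. For Hotelling's $T^2$, based on centered nondegenerate observations $\xi_i\in\R^r$ with $r\ge5$, take $X_i$ to be $(\xi_i,\xi_i\xi_i^T)$, standardized within the affine span of its support. Then (i) needs $\E|\xi_1|^8<\infty$, and (ii) needs $\E e^{t|\xi_1|^2}<\infty$ for some $t>0$.
\end{remark}

\begin{remark}\label{opt}
The theorem is sharp already for $T=|W|^2$. The rate $1/n$ cannot be improved for any $r$, and it fails for $r\le4$; we recall the standard example in Appendix \ref{app}. The ratio in (ii) need not tend to $1$ when $x$ is of order $n^{1/6}$ \citep[Appendix]{FLS23}.
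\end{remark}

\begin{remark}
The proof uses neither \eqref{gz} nor \eqref{fls}. Unlike \citet{GZ14} and \citet{FLS23}, we do not make the dependence on $Q$ explicit. We do not treat indefinite $Q$ or the rates for $r\le4$.
\end{remark}

Section \ref{s2} contains the main estimate, which controls the fine structure of the law of $T$. Section \ref{s3} deduces Theorem \ref{main}, and Section \ref{s4} proves the lemmas. Corollary \ref{wilks} is proved in Appendix \ref{app}.

Throughout, $c$ and $C$ are positive constants with the dependence allowed in Theorem \ref{main}. We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. In bounds that hold for every order $j$ of differentiation or every exponent $N$, the constant may also depend on $j$ or $N$. We write $\ee(t)=e^{2\pi it}$, and $\phi$ for the density of $Z$.

\section{A Lattice Factor and Thin Boxes}\label{s2}

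We treat cases (i) and (ii) together, and we may assume that $n$ is large. Fix a level $y\le n^{1/3}$; in case (i), larger levels follow by monotonicity. Put
\[
x=\max(1,y)^{1/2},\qquad \bar p=\P(Q[Z]>y),\qquad
\cE=\begin{cases}1/n&\text{in case (i)},\\ x^6\bar p/n&\text{in case (ii)}.\end{cases}
\]
We have to prove $|\P(T>y)-\bar p|\lesssim\cE$. In both cases $x^6\bar p/n\lesssim\cE$ and $\bar p\gtrsim e^{-x^2}$. Let
\[
\eps=10^{-3},\qquad \gamma=C_1(x+n^\eps),\qquad B_0=n^{1/2-\eps}/\gamma,\qquad \tau_*=B_0/n .
\]
If $C_1$ is large enough, then
\begin{equation}\label{tail}
\P(|W|>\gamma)+\P(|Z|>\gamma)\lesssim\cE .
\end{equation}
In case (ii) this is Chernoff's bound. In case (i), truncating the $X_i$ at $\sqrt n$ changes $W$ with probability $O(1/n)$, and the truncated sum has bounded moments of every order by Rosenthal's inequality.

On $\{|W|\le\gamma\}$, the statistic $T$ lies between the two values of
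\[
T_\delta(w)=Q[w]+\delta P(w)\pm L\delta^2|w|^4
\]
at $w=W$ and $\delta=\delta_n:=n^{-1/2}$. We therefore fix the sign and assume $T=T_{\delta_n}(W)$. For $|w|\le5\gamma$ and $|\delta|\le\delta_n$, we have, with a constant $C_2\ge1$,
\begin{equation}\label{Tb}
\begin{gathered}
|T_\delta-Q[w]|\le C_2,\qquad |\nabla T_\delta-2Qw|\le1,\qquad |\nabla^2T_\delta-2Q|\lesssim n^{-1/3},\\
|\nabla^3T_\delta|\lesssim n^{-1/2},\qquad|\nabla^4T_\delta|\lesssim n^{-1}.
\end{gathered}
\end{equation}

The letter $U$ denotes a set of the form
\[
U=\{w:|w|\le2\gamma+a,\ Q[w]\ge y-a\},
\]
where the constant $a\ge1$ may increase from one occurrence to the next. Moving $w\in U$ by $O(1/\gamma)$ keeps it in such a set and changes $\phi(w)$ by a bounded factor. Fix a smooth function $\chi_1:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
\[
\chi(w)=\chi_1(|w|/\gamma)\,\chi_1\big((y-Q[w])/C_2\big).
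\]
Then $\chi$ is even and supported in $U$, and $|\nabla^j\chi|\lesssim(1+|Qw|)^j$. Moreover, $\chi(w)=1$ whenever $|w|\le\gamma$ and $T_\delta(w)>y$.

\paragraph{Proof Strategy.}
Let $S=\sqrt n\,W$, and suppose for this discussion that $x$ is bounded. We must resolve $nT=Q[S]+P(S)/n+\cdots$ to accuracy $O(1)$. The cubic term is of size $\sqrt n$, but on boxes of side $B=n^{1/3}$ the function $nT$ is quadratic up to a bounded error.

We first show that the law of $S$ has, up to a negligible error, a convolution factor that is a mixture of smooth distributions on five-dimensional lattice boxes of side $B$. \citet{BG97} and \citet{GZ14} also reduce to lattices, but they do so after taking the modulus of the characteristic function of $Q[S]$. Our reduction is linear, so it retains the information that only a neighborhood of the level set matters.

We then cut the lattice boxes into thin ones, of size $B^4\times B^{1/2}$, tangent to the level set. The thin boxes that meet the level set carry probability $O(B^2/n)$. We prove that the relative error in each is $O(B^{-2})$, with no logarithmic loss, and this gives $O(1/n)$. What remains is a smooth function of $S$, to which an Edgeworth expansion applies without Cram\'er's condition. As in \citet{FLS23}, the terms of order $n^{-1/2}$ cancel by symmetry.

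\medskip

For functions on $\R$ we use $\hat h(t)=\int h(u)\ee(-tu)\,du$. The main result of this section is the following.

\begin{proposition}\label{high}
Suppose $x\le n^{1/9}$ and $|\delta|\le\delta_n$. Let $\tau$ run over the numbers $2^j\tau_*\le1$, $j\ge0$. For each $\tau$, let $h_\tau$ be a function such that $\hat h_\tau$ is smooth, is supported in $\{\tau\le|t|\le4\tau\}$, and satisfies $|\hat h_\tau^{(j)}|\lesssim\tau^{-1-j}$ for all $j\ge0$. Then
\[
\sum_\tau\big|\E\,\chi(W)\,h_\tau\big(n(T_\delta(W)-y)\big)\big|\lesssim\cE .
\]
\end{proposition}

The proof needs four lemmas, whose proofs are deferred to Section \ref{s4}. The first concerns Gaussian integrals. We write $\nabla'$ for differentiation along the range of $Q$.

\begin{lemma}\label{gauss}
Let $0\le k\le6$. Then
\begin{equation}\label{Ub}
\int_U(1+|w|)^k\phi(w)\,dw\lesssim x^k\bar p .
\end{equation}
Let $u$ be smooth and supported in $U$, with $|(\nabla')^iu|\lesssim(1+|Qw|)^i(1+|w|)^k\phi(w)$ for $i\le2$. Then for every bounded smooth $g$, every $|\delta|\le\delta_n$ and $j=1,2$,
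\[
\Big|\int g^{(j)}(T_\delta(w))\,u(w)\,dw\Big|\lesssim\|g\|_\infty\,x^k\bar p .
\]
\end{lemma}

The second is an Edgeworth expansion for functions that are smooth at a scale slightly larger than $n^{-1/2}$.

\begin{lemma}\label{smooth}
There is an odd polynomial $\Pi$ of degree at most three, with bounded coefficients, for which the following holds. If $h$ is supported in $U$ and $|\nabla^jh|\lesssim n^{j(1/2-\eps)}$ for all $j\ge0$, then
\[
\E h(W)=\int h\,(1+\delta_n\Pi)\,\phi\,dw+O(\cE).
\]
\end{lemma}

The third provides the lattice factor. Fix a smooth $\psi\ge0$ on $\R^5$, supported in the unit ball, with $\int\psi=1$.

\begin{lemma}\label{factor}
Let $n^{1/3}\le B\le B_0$. Let $h$ be supported in $\sqrt n\,U$, with $|\nabla^jh|\lesssim n^j$ for all $j\ge0$. Then
\[
|\E h(S)|\lesssim\sup_{A,v}\ \E\Big|B^{-5}\sum_{m\in\Z^5}\psi(m/B)\,h(S+v+Am)\Big|+\frac{\cE}{n}.
\]
The supremum is over $v\in\R^d$ with $|v|\le CB$ and over $d\times5$ matrices $A$ with $\|A\|\le C$ and $A^TQA\ge cI_5$.
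\end{lemma}

The fourth is the arithmetic estimate for thin boxes. Let $M$ be a symmetric $5\times5$ matrix with eigenvalues in $[c,C]$, and let $\nu\in\R^5$ be a unit vector. Let $R$ be the linear map that multiplies $\nu$ by $b$ and $\nu^\perp$ by $B$. Define the even function
\[
\Theta(t)=\sup\Big|\frac1{B^4b}\sum_{m\in\Z^5}\omega\big(R^{-1}(m-u)\big)\,\ee\big(\tfrac t2M[m]+\ip{\zeta}{m}\big)\Big|.
\]
Here the supremum is over $u,\zeta\in\R^5$ and over complex functions $\omega$, supported in the unit ball, whose derivatives of orders $0$ to $6$ are bounded by $1$.

\begin{lemma}\label{thin}
Let $1\le b\le B\le b^2$ and $0<\tau\le1$. Uniformly in $M$ and $\nu$,
\[
\frac1\tau\int_\tau^{4\tau}\Theta(t)\,dt\lesssim
\begin{cases}\tau^{1/20}B^{-2}&\text{if }\tau\ge1/b,\\ (\tau B^2)^{-5/2}&\text{if }\tau<1/b\text{ and }b=B.\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{high}]
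\emph{Step 1: shells.} Let $W_v=W+v/\sqrt n$. For $|v|\lesssim B_0$ and $n^{-1/3}\le\eta\lesssim1$, we claim that
\begin{equation}\label{shell}
\P(W_v\in U)\lesssim\bar p+\cE,\qquad \P\big(W_v\in U,\ |T_\delta(W_v)-y|\le\eta\big)\lesssim\eta\bar p+\cE .
\end{equation}
Indeed, $1_U\le\tilde\chi$, where $\tilde\chi(w)=\chi_1((|w|-2\gamma)/a)\chi_1((y-Q[w])/a)$. Choose $g$ with $g'(t)=\chi_1(|t-y|/\eta)$ and $\|g\|_\infty\lesssim\eta$. The $j$th derivatives of $\tilde\chi$ and of $\tilde\chi\,g'(T_\delta)$ are $O((\gamma/\eta)^j)=O(n^{4j/9})$. Hence Lemma \ref{smooth} applies to their translates by $v/\sqrt n$. Since $\delta_n\Pi$ is bounded on $U$, the two probabilities are at most $C\int\tilde\chi\phi+C\cE$ and $C\int g'(T_\delta)\tilde\chi\phi+C\cE$. Lemma \ref{gauss} now gives \eqref{shell}.

\emph{Step 2: the sides of the boxes.} Let $\tau_0=n/B_0^3$. Since $x\le n^{1/9}$,
\begin{equation}\label{tau0}
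B_0^{-2}\lesssim x^2n^{-1+4\eps},\qquad\tau_0\lesssim x^3n^{-1/2+6\eps},\qquad\tau_0\le n^{-1/7}.
\end{equation}
Given $\tau$, set
\[
B=(n/\tau)^{1/3},\quad b=B^2/\sqrt n\quad\text{if }\tau\ge\tau_0;\qquad\qquad B=b=B_0\quad\text{if }\tau<\tau_0 .
\]
In the first case $b^2/B=1/\tau\ge1$ and $\tau b=\sqrt n/B\ge1$. Put $\ell=xb\sqrt n$. In both cases
\begin{equation}\label{par}
\begin{gathered}
n^{1/3}\le B\le B_0,\qquad n^{1/6}\le b\le B\le b^2,\qquad\tau B^3\le n,\\
B^2\le\ell\le n,\qquad\tau\ell\ge n^{1/6}.
\end{gathered}
\end{equation}
Thus Lemma \ref{thin} applies. Denote its right-hand side by $\lambda_\tau$.

\emph{Step 3: one lattice box.} Let $F(s)=n(T_\delta(s/\sqrt n)-y)$ and $h(s)=\chi(s/\sqrt n)h_\tau(F(s))$. Fix $A$ as in Lemma \ref{factor}, and put
\[
\Sigma(s)=B^{-5}\sum_{m\in\Z^5}\psi(m/B)\,h(s+Am).
\]
We claim that
\begin{equation}\label{box}
|\Sigma(s)|\lesssim1_U(s/\sqrt n)\Big\{\lambda_\tau B^{-5}\int_{|u|\le2B}1_{\{|F(s+Au)|\le C\ell\}}\,du+n^{-2}\Big\}.
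\end{equation}
We may assume $w=s/\sqrt n\in U$, since otherwise $\Sigma(s)=0$. The hypothesis on $\hat h_\tau$ gives $|h_\tau(z)|\lesssim(1+\tau|z|)^{-N}$. By \eqref{par}, $|h_\tau(z)|\lesssim n^{-2}$ for $|z|\ge\ell$.

Write $G(u)=F(s+Au)$ for $u\in\R^5$. If $Q[w]\ge y+C_2+2$, then $G\ge n\ge\ell$ on $\{|u|\le B\}$, and \eqref{box} follows. Otherwise $|Qw|\lesssim x$. Then \eqref{Tb} shows that $|\nabla G(0)|\lesssim x\sqrt n$ and that $M=\nabla^2G(0)$ has eigenvalues in $[c,C]$. It also shows that the remainder $G_3$ after the quadratic Taylor polynomial of $G$ at $0$ satisfies
\begin{equation}\label{G3}
|\nabla^jG_3(u)|\lesssim B^{3-j}/n\qquad(|u|\le3B,\ j\ge0).
\end{equation}
Choose $\nu$ parallel to $\nabla G(0)$, arbitrarily if this vector vanishes, and insert in $\Sigma(s)$ the identity
\[
1=\frac1{B^4b}\int\psi\big(R^{-1}(m-u)\big)\,du .
\]
We obtain $\Sigma(s)=B^{-5}\int_{|u|\le2B}\Sigma_u\,du$, where
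\[
\Sigma_u=\frac1{B^4b}\sum_m\psi\big(R^{-1}(m-u)\big)\,\psi(m/B)\,\chi\Big(\frac{s+Am}{\sqrt n}\Big)\,h_\tau(G(m)).
\]
On the support of this sum, $|G(m)-G(u)|\lesssim b|\nabla G(0)|+B^2\lesssim\ell$. Hence $|\Sigma_u|\lesssim n^{-2}$ if $|G(u)|>C\ell$.

For the other $u$, write $h_\tau(G)=\int\hat h_\tau(t)\ee(tG)\,dt$. For $|t|\le4\tau$, the function
\[
m\mapsto\psi(m/B)\,\chi\big((s+Am)/\sqrt n\big)\,\ee(tG_3(m))
\]
has $j$th derivatives $O(B^{-j})$, by \eqref{G3}, $\tau B^3\le n$ and $\gamma/\sqrt n\le1/B$. It can therefore be absorbed into the weight $\omega$ in the definition of $\Theta$. This gives $|\Sigma_u|\lesssim\tau^{-1}\int_\tau^{4\tau}\Theta\lesssim\lambda_\tau$, and \eqref{box} is proved.

\emph{Step 4: summation.} By Lemma \ref{factor}, \eqref{box} and \eqref{shell} with $\eta=C\ell/n$,
\[
|\E h(S)|\lesssim\lambda_\tau\Big(\frac\ell n\,\bar p+\cE\Big)+\frac\cE n .
\]
There are $O(\log n)$ values of $\tau$, so the last term contributes $O(\cE)$. For $\tau\ge\tau_0$ we have $\lambda_\tau=\tau^{1/20}B^{-2}$ and $\ell=xB^2$. The first term is then $O(\tau^{1/20}\cE)$, and its sum is $O(\cE)$. For $\tau<\tau_0$ we use $\ell\le n$. Since $(\tau_*B_0^2)^{-1}=\tau_0$, \eqref{tau0} gives
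\[
\sum_{\tau<\tau_0}\lambda_\tau\lesssim\tau_0^{1/20}B_0^{-2}+\tau_0^{5/2}\lesssim x^2n^{-1+4\eps-1/140}+x^6n^{-1+12\eps-1/14}\lesssim\frac{x^6}n .
\]
These $\tau$ therefore contribute $O(x^6(\bar p+\cE)/n)=O(\cE)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Fix a real even Schwartz function $k$ such that $\hat k\ge0$, $\hat k=1$ on $[-1,1]$ and $\hat k=0$ outside $[-2,2]$. Put $k_\tau(u)=\tau k(\tau u)$.

There are functions $g_-\le1_{(0,\infty)}\le g_+$ such that $g_+-g_-$ is integrable and $g_\pm'$ are Schwartz functions with Fourier transforms supported in $[-1,1]$. To construct them, let $g^\circ=1_{(0,\infty)}*k_{1/2}$, and let $a_j$ be the supremum of $|g^\circ-1_{(0,\infty)}|$ on $[j,j+1]$. The $a_j$ decrease faster than any power of $|j|$. The function $k^*(u)=Ck(cu)^2$ majorizes $1_{[0,1]}$, and its Fourier transform is supported in $[-1,1]$. Take $g_\pm=g^\circ\pm\sum_{j\in\Z}a_jk^*(\cdot-j)$.

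Define
\[
I_\pm=\E\,\chi(W)\,g_\pm\Big(\frac{n(T_{\delta_n}(W)-y)}{x^6}\Big),\qquad
I^0_\pm=\E\,\chi(Z)\,g_\pm\Big(\frac{n(Q[Z]-y)}{x^6}\Big).
\]
By \eqref{tail}, up to errors $O(\cE)$, $\P(T>y)$ lies between $I_-$ and $I_+$, and $\bar p$ lies between $I_-^0$ and $I_+^0$. The function $t\mapsto(g_+-g_-)(n(t-y)/x^6)$ has a primitive bounded by $Cx^6/n$. Lemma \ref{gauss} therefore gives $I^0_+-I^0_-\lesssim x^6\bar p/n\lesssim\cE$. Theorem \ref{main} now follows from the next statement.

\begin{proposition}\label{compare}
We have $|I_\pm-I^0_\pm|\lesssim\cE$.
\end{proposition}

\begin{proof}
Let $g(u)=g_\pm(u/x^6)$. Since $g=g*k_\tau$ for $\tau\ge x^{-6}$,
\[
g=g*k_{\tau_*}+\sum_{\tau}h_\tau,\qquad h_\tau=g*(k_{2\tau}-k_\tau),
\]
where $\tau$ runs over the numbers $2^j\tau_*<x^{-6}$, $j\ge0$. If the sum is not empty, then $x^6<\gamma n^{1/2+\eps}$, which forces $x\le n^{1/9}$. Moreover,
\[
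\hat h_\tau(t)=\widehat{g_\pm'}(x^6t)\,\frac{\hat k(t/2\tau)-\hat k(t/\tau)}{2\pi it}
\]
satisfies the hypothesis of Proposition \ref{high}. We apply that proposition twice: to the given vectors with $\delta=\delta_n$, and to standard normal vectors with $\delta=0$. With $G(t)=(g*k_{\tau_*})(n(t-y))$, this yields
\[
I_\pm=\E\,\chi(W)G(T_{\delta_n}(W))+O(\cE),\qquad I_\pm^0=\E\,\chi(Z)G(Q[Z])+O(\cE).
\]

We have $\|G^{(j)}\|_\infty\lesssim B_0^j$, so the $j$th derivatives of $\chi\,G(T_{\delta_n})$ are $O((\gamma B_0)^j)=O(n^{j(1/2-\eps)})$. Put
\[
J(\delta)=\int G(T_\delta)\,(1+\delta\Pi)\,\chi\phi\,dw .
\]
Then $I_\pm^0=J(0)+O(\cE)$, and Lemma \ref{smooth} gives $I_\pm=J(\delta_n)+O(\cE)$.

The functions $\chi$ and $\phi$ are even, $\Pi$ is odd, and $T_\delta(-w)=T_{-\delta}(w)$. Hence $J$ is even, and $J'(0)=0$. Denoting derivatives in $\delta$ by dots, we have
\[
J''(\delta)=\int G''(T_\delta)\,\dot T_\delta^2(1+\delta\Pi)\chi\phi\,dw+\int G'(T_\delta)\big\{\ddot T_\delta(1+\delta\Pi)+2\dot T_\delta\Pi\big\}\chi\phi\,dw .
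\]
For $|\delta|\le\delta_n$, the polynomial factors in these integrals and their derivatives are $O((1+|w|)^6)$ on $U$. Lemma \ref{gauss} with $k=6$ gives $|J''(\delta)|\lesssim x^6\bar p$. Therefore $|J(\delta_n)-J(0)|\lesssim x^6\bar p/n\lesssim\cE$.
\end{proof}

\section{Proofs of Lemmas}\label{s4}

\begin{proof}[Proof of Lemma \ref{gauss}]
Write $w=w'+w''$, with $w'$ in the range and $w''$ in the kernel of $Q$. If $y\le2a$, then $\bar p\gtrsim1$ and \eqref{Ub} is clear. Otherwise put $w'=s\omega$ with $Q[\omega]=1$, so that $|\omega|\asymp1$. Uniformly in $\omega$,
\[
\int_{\sqrt{x^2-a}}^\infty s^{k+r-1}e^{-|\omega|^2s^2/2}\,ds\asymp x^{k+r-2}e^{-|\omega|^2x^2/2}\asymp x^k\int_x^\infty s^{r-1}e^{-|\omega|^2s^2/2}\,ds .
\]
Integrating over $\omega$ and $w''$ gives \eqref{Ub}.

Fix $w''$, and let $\rho=|\nabla'T_\delta|$. By \eqref{Tb}, $T_\delta$ is uniformly convex in $w'$ on $\{|w|\le5\gamma\}$. The map $w'\mapsto\nabla'T_\delta$ is therefore bi-Lipschitz there and has at most one zero. Also $1+|Qw|\lesssim1+\rho$. The vector field $V=\rho^{-2}\nabla'T_\delta$ satisfies $|(\nabla')^iV|\lesssim\rho^{-1-i}$ for $i\le2$, because $\rho|\nabla^3T_\delta|\lesssim1$.

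Put $\mathcal Du=-\operatorname{div}'(uV)$. Since $g'(T_\delta)=\ip{V}{\nabla'(g\circ T_\delta)}$, integration by parts gives
\[
\int g^{(j)}(T_\delta)\,u\,dw'=\int g(T_\delta)\,\mathcal D^ju\,dw' .
\]
The boundary terms on a sphere of radius $s$ around the zero of $\rho$ are $O(s^{r-4})$, and vanish in the limit. Moreover,
\[
|\mathcal D^ju|\lesssim\sum_{i\le j}\rho^{i-2j}|(\nabla')^iu|\lesssim(1+\rho^{-4})(1+|w|)^k\phi(w)\,1_U(w).
\]
By \eqref{Ub}, the integral of this bound over $\{\rho\ge1\}$ is $O(x^k\bar p)$. The integral over $\{\rho<1\}$ is $O(1)$ because $r\ge5$. That region meets $U$ only if $y\le C$, and then $\bar p\gtrsim1$.
\end{proof}

The next two proofs use the following notation in case (ii). Let $\mathcal L(\theta)=\E e^{\ip\theta S}$ and $\Psi=n^{-1}\log\mathcal L$. In a fixed neighborhood of $0$, the derivatives of $\Psi$ are bounded, and
\[
\Psi(\theta)=\tfrac12|\theta|^2+\tfrac16\kappa(\theta)+O(|\theta|^4),\qquad\kappa(\theta)=\frac1n\sum_i\E\ip\theta{X_i}^3 .
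\]
Since $\gamma^3\lesssim\sqrt n$, this expansion and \eqref{Ub} give
\begin{equation}\label{chern}
e^{-|z|^2/n}\mathcal L(z/n)\lesssim\phi(z/\sqrt n)\quad(z\in\sqrt n\,U),\qquad\sum_{z\in\Z^d\cap\sqrt nU}\phi(z/\sqrt n)\lesssim n^{d/2}\bar p .
\end{equation}

\begin{proof}[Proof of Lemma \ref{smooth}]
This is a smoothed form of the classical local expansions; compare \citet{BR86}. In this proof Fourier transforms have kernel $e^{i\ip\xi w}$. We take $\Pi=\frac16\kappa-\frac1{12}\operatorname{tr}\nabla^2\kappa$ in both cases.

Let $K\in C_c^\infty(\R^d)$ be even, with integral $1$ and with vanishing moments of orders $1$ to $N_0$, where $N_0$ is a large constant. Put $\varrho=n^{(\eps-1)/2}$ and $K_\varrho=\varrho^{-d}K(\cdot/\varrho)$. By Taylor's formula, $|h-h*K_\varrho|\lesssim n^{-\eps N_0/2}1_U$. In case (ii), Markov's inequality on unit cubes and \eqref{chern} give $\P(W\in U)\lesssim n^{d/2}\bar p$. So in both cases it suffices to evaluate
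\[
\E(h*K_\varrho)(W)=\int h\,p\,dw,\qquad p(w)=\E K_\varrho(W-w).
\]

\emph{Case (i).} At a cost $O(1/n)$, replace $X_i$ by $X_i1_{\{|X_i|\le\sqrt n\}}$, keeping the original $\kappa$. The moments of $X_i/\sqrt n$ of orders $1,2,3$ change by $O(n^{-2})$, and its absolute moments of all higher orders become $O(n^{-2})$. Let $f$ be the characteristic function of the truncated $W$. For $|\xi|\le c\sqrt n$, Taylor's formula shows that
\[
\log f(\xi)+\tfrac12|\xi|^2+\tfrac i6\delta_n\kappa(\xi)
\]
and each of its derivatives are $O((1+|\xi|)^4/n)$. Hence
\begin{equation}\label{cf}
f(\xi)=e^{-|\xi|^2/2}\big(1-\tfrac i6\delta_n\kappa(\xi)\big)+O\big(n^{-1}e^{-|\xi|^2/8}\big),
\end{equation}
and the same bound holds for each derivative of the remainder.

The function $\hat K(\varrho\xi)-1$ and its derivatives are $O((1+|\xi|)^4/n)$. For $|\xi|\ge c\sqrt n$, the function $\hat K(\varrho\xi)$ and its derivatives are $O(|\xi|^{-N})$ for every $N$, while the derivatives of $f$ are bounded. Thus every derivative of the Fourier transform of $p-(1+\delta_n\Pi)\phi$ has $L^1$ norm $O(1/n)$. It follows that $|p-(1+\delta_n\Pi)\phi|\lesssim n^{-1}(1+|w|)^{-d-1}$, which suffices.

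\emph{Case (ii).} For $w\in U$, choose $\theta=w/\sqrt n+O(|w|^2/n)$ with $\nabla\Psi(\theta)=w/\sqrt n$. Let $\tilde\E$ denote expectation under the law with density $e^{\ip\theta S}/\mathcal L(\theta)$. Then
\[
p(w)=e^{n\Psi(\theta)-\sqrt n\ip\theta w}\ \tilde\E\tilde K(W-w),\qquad\tilde K(u)=K_\varrho(u)e^{-\sqrt n\ip\theta u}.
\]
The Fourier transform of $\tilde K$ is $1+O(\varrho^4(\gamma+|\xi|)^4)=1+O((1+|\xi|)^4/n)$, and it is $O(|\xi|^{-N})$ for $|\xi|\ge c\sqrt n$.

Under the new law, $W-w$ is a normalized sum of independent centered vectors with bounded fourth moments. Its covariance is $\nabla^2\Psi(\theta)=I_d+O(n^{-1/3})$. Its characteristic function therefore has an expansion like \eqref{cf}, with this covariance and an odd cubic term. The cubic term integrates to zero, so
\[
\tilde\E\tilde K(W-w)=(2\pi)^{-d/2}\big(\det\nabla^2\Psi(\theta)\big)^{-1/2}+O(1/n).
\]
Finally,
\begin{gather*}
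n\Psi(\theta)-\sqrt n\ip\theta w=-\tfrac12|w|^2+\tfrac16\delta_n\kappa(w)+O(|w|^4/n),\\
\big(\det\nabla^2\Psi(\theta)\big)^{-1/2}=1-\tfrac1{12}\delta_n\operatorname{tr}\nabla^2\kappa(w)+O(|w|^2/n).
\end{gather*}
Since $\delta_n|w|^3\lesssim1$ on $U$, we obtain $|p-(1+\delta_n\Pi)\phi|\lesssim n^{-1}(1+|w|)^6\phi$ there. Now apply \eqref{Ub}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{factor}]
Let $(X_i')$ be an independent copy of $(X_i)$, and let $I$ be an independent uniform index in $\{1,\dots,n\}$. The vector $Y=X_I-X_I'$ has covariance $2I_d$ and bounded fourth moments. Take five independent copies of the pair $(X_I,X_I')$, and let $A$ be the matrix whose columns are the five differences $Y_1,\dots,Y_5$.

Let $A_0$ be the $5\times5$ matrix of the coordinates of these columns along five orthonormal eigenvectors of $Q$ with positive eigenvalues. Then $\E(\det A_0)^2=2^5\,5!$ and $\E(\det A_0)^4\lesssim1$. By the Paley--Zygmund inequality, $\P(|\det A_0|\ge1)\gtrsim1$. Let $\mathcal G$ be the event that $|\det A_0|\ge1$ and that all ten vectors have norm at most $C_3$. For large $C_3$ we have $\P(\mathcal G)\gtrsim1$. On $\mathcal G$, $\|A\|\le C$ and $A^TQA\ge cI_5$.

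Let $V=A\mathbf m$, where $A$ is conditioned on $\mathcal G$, and $\mathbf m\in\Z^5$ is independent of $A$ with probabilities proportional to $\psi(m/B)$. Then $|V|\lesssim B$. Let $\mu$ and $\alpha$ be the laws of $S$ and $V$, and let $\iota$ be the unit mass at $0$. For a large constant integer $N_1$, put $\sigma=\mu*(\iota-\alpha)^{*N_1}$. Then
\[
\mu=\sigma+\sum_{j=1}^{N_1}(-1)^{j+1}\binom{N_1}j\,\mu*\alpha^{*j}.
\]
In the $j$th term, condition on $j-1$ copies of $V$ and on the matrix in the last copy. This bounds the integral of $h$ against that term by a constant times the supremum in the lemma. It remains to prove $|\int h\,d\sigma|\lesssim\cE/n$.

Write $\|t\|_\Z$ for the distance from $t$ to $\Z$, and define
\[
\rho(\xi)^2=\E\big[\|\ip\xi Y\|_\Z^2\,;\ |X_I|\le C_3,\ |X_I'|\le C_3\big].
\]
Let $\theta=0$ and $\mathcal L(0)=1$ in case (i), and let $|\theta|\le3\gamma/\sqrt n$ in case (ii). Let $f_i(\xi)=\E e^{\ip\theta{X_i}}\ee(\ip\xi{X_i})/\E e^{\ip\theta{X_i}}$. Then
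\[
1-|f_i(\xi)|^2=\frac{\E\,e^{\ip\theta{X_i+X_i'}}\big(1-\cos2\pi\ip\xi{X_i-X_i'}\big)}{(\E e^{\ip\theta{X_i}})^2}.
\]
Since $1-\cos2\pi t\ge8\|t\|_\Z^2$, we get $\prod_i|f_i(\xi)|\le e^{-cn\rho(\xi)^2}$.

On the other hand, $\|\ip\xi V\|_\Z\le B\sum_j\|\ip\xi{Y_j}\|_\Z$, because $\mathbf m$ has integer coordinates. As $\P(\mathcal G)\gtrsim1$ and $B\le B_0$, this gives
\[
\big|1-\E e^{\ip\theta V}\ee(\ip\xi V)\big|\lesssim B|\theta|+B\rho(\xi)\lesssim n^{-\eps}\big(1+\sqrt n\rho(\xi)\big).
\]
Multiplying the two bounds, we find that for every $\xi\in\R^d$,
\begin{equation}\label{sig}
\Big|\int e^{\ip\theta s}\ee(\ip\xi s)\,d\sigma(s)\Big|\lesssim n^{-\eps N_1}\mathcal L(\theta).
\end{equation}

Use a smooth partition of unity to write $h=\sum h_z$, where $z\in\Z^d\cap\sqrt n\,U$ and $h_z$ is supported in $z+[-1,1]^d$. The Fourier transform of $h_ze^{-\ip\theta\cdot}$ has $L^1$ norm $O(n^{d+1}e^{-\ip\theta z})$. By \eqref{sig},
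\[
\Big|\int h_z\,d\sigma\Big|\lesssim n^{d+1-\eps N_1}e^{-\ip\theta z}\mathcal L(\theta).
\]
In case (i) there are $O(n^d)$ values of $z$. In case (ii) take $\theta=z/n$ and sum by \eqref{chern}. In either case $|\int h\,d\sigma|\lesssim\cE/n$ once $\eps N_1\ge2d+3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Write $m=m^\perp+m_\nu\nu$ for vectors in $\R^5$. Define
\begin{gather*}
\Lambda_t=\{(m,z):m\in\Z^5,\ z=tMm-k,\ k\in\Z^5\},\\
\cK=\{(m,z):|m^\perp|\le B,\ |m_\nu|\le b,\ |z^\perp|\le1/B,\ |z_\nu|\le1/b\}.
\end{gather*}
For a set $\mathcal A\subset\R^{10}$, let $N_t(\mathcal A)=\#(\Lambda_t\cap\mathcal A)$. Throughout, $t\in[\tau,4\tau]$. We begin with four facts. The second is the shrinking lemma of \citet[Chapter 12]{Da05}, and the fourth is a version of the gap argument of \citet{Go04}.

\smallskip
(a) \emph{If $\mathcal B$ is symmetric and convex, and $\mathcal A$ is covered by $j$ translates of $\frac12\mathcal B$, then $N_t(\mathcal A)\le jN_t(\mathcal B)$.} This follows by taking differences within each translate.

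\smallskip
(b) \emph{Let $\mathcal A$ be a product of two symmetric convex bodies in $\R^5$, with $|\ip mz|\le2$ for $(m,z)\in\mathcal A$. Then $N_t(\eta\mathcal A)\gtrsim\eta^5N_t(\mathcal A)$ for $0<\eta\le1$.}

Let $\mu_1\le\dots\le\mu_{10}$ be the successive minima of $\Lambda_t$ with respect to $\mathcal A$. We use the standard estimate $N_t(\eta\mathcal A)\asymp\prod_j\max(1,\eta/\mu_j)$. The form $\ip m{z'}-\ip{m'}z$ is nondegenerate on $\R^{10}$, and it takes integer values on $\Lambda_t$ because $M$ is symmetric. It cannot vanish on the product of a five-dimensional and a six-dimensional subspace. Hence $4\mu_5\mu_6\ge1$ and $\mu_6\ge1/2$. So for $\eta\le1$ the last five factors of the product lie in $[1,2]$, which proves (b).

\smallskip
(c) \emph{There is $c_1>0$ such that every nonzero point of $\Lambda_t$ with $|z|\le c_1\tau$ has $|m|\gtrsim1/\tau$.} Indeed, $k=0$ would give $|z|=t|Mm|\gtrsim\tau$. So $k\ne0$, and $t|Mm|\ge1/2$.

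\smallskip
(d) \emph{Suppose that for each $t$ in a set $\cT$ there is $(m_t,z_t)\in\Lambda_t$ with $q\le|m_t|<2q$, and that $|\ip{m_t}{z_{t'}}|\le\mathfrak a$ for all $t,t'\in\cT$. Then the part of $\cT$ in any interval of length $s$ is covered by $O(1+sq^2)$ intervals of length $\mathfrak a/q^2$.}

We may assume $\mathfrak a\le1/8$. Split $\cT$ into $O(1)$ classes according to the direction of $m_t$, so that $\ip{Mm_t}{m_{t'}}\asymp q^2$ within each class. With $k_t=tMm_t-z_t$, we have
\[
\ip{k_t}{m_{t'}}-\ip{k_{t'}}{m_t}=(t-t')\ip{Mm_t}{m_{t'}}-\ip{z_t}{m_{t'}}+\ip{z_{t'}}{m_t}.
\]
The left side is an integer. If $|t-t'|\le c/q^2$, it must be zero. For $t,t'$ in the same class this gives $|t-t'|\lesssim\mathfrak a/q^2$, and (d) follows.

\smallskip
\emph{Step 1: reduction to counting.} Square the modulus of the sum defining $\Theta$, and let $m$ be the difference of the two summation variables. For fixed $m$ the phase is linear in the remaining variable. Poisson summation in that variable, followed by (a), gives
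\[
\Theta(t)^2\lesssim\frac1{B^4b}\sum_{|R^{-1}m|\le2}\ \sum_{k\in\Z^5}\big(1+|R(tMm-k)|\big)^{-6}\lesssim\frac{N_t(\cK)}{B^4b}.
\]
Suppose $b=B<1/\tau$. By (a), $N_t(\cK)\lesssim N_t(c\cK)$. For small $c$, the points of $\Lambda_t$ in $c\cK$ have $k=0$, and hence $|m|\lesssim1/(\tau B)$. So $N_t(\cK)\lesssim(\tau B)^{-5}$, which proves the second bound of the lemma.

From now on $\tau\ge1/b$. For $D=2,4,8,\dots$, let
\[
\cT_D=\{t\in[\tau,4\tau]:N_t(\cK)\ge B^4bD^{-5}\}.
\]
Since $1\le N_t(\cK)\lesssim B^4b$, we have $\int_\tau^{4\tau}\Theta\lesssim\sum_DD^{-5/2}|\cT_D|$. It therefore suffices to show that $\cT_D$ is empty unless $D\gtrsim1/\tau$, and that
\begin{equation}\label{level}
|\cT_D|\lesssim\tau B^{-2}D^{49/20}.
\end{equation}

\emph{Step 2: a coarse covering.} Suppose $D\le c_2b$, where $c_2$ is a small constant, and let $t\in\cT_D$. By (a), the set $\{|m|\le b,\ |z|\le1/b\}$ contains at least $c(b/D)^5$ points of $\Lambda_t$. Apply (b) with $\eta=C_4D/b$, where $C_4\ge4$ is large and is fixed before $c_2$. We obtain a nonzero point with $|m|\le C_4D$ and
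\begin{equation}\label{zsmall}
|z|\le C_4D/b^2\le c_1\tau .
\end{equation}
Among all nonzero points with $|z|\le C_4D/b^2$, choose one with least $|m|$. Let $q=q(t)$ be the power of $2$ with $q\le|m|<2q$. By (c), $q\ge1$ and
\[
1/\tau\lesssim q\lesssim D .
\]
In particular $D\gtrsim1/\tau$. The same is true if $D>c_2b$, so the first assertion is proved.

Let $\cT_{D,q}$ be the part of $\cT_D$ with a given value of $q$. By (d) with $\mathfrak a=2C_4qD/b^2$,
\begin{equation}\label{coarse}
\cT_{D,q}\text{ is covered by }O(\tau q^2)\text{ intervals of length }D/(qb^2).
\end{equation}

Let $C_5\ge1/c_2$ be a large constant. We prove \eqref{level} separately in two ranges.

\smallskip
\emph{Step 3: the range $B/b\le C_5D^{13/12}$.} Put $\eta=CD(B^4b)^{-1/5}$ with $C$ large. If $\eta\ge c$, then trivially $|\cT_D|\lesssim\tau\eta^2$. Otherwise (b) gives, for each $t\in\cT_D$, a nonzero point of $\Lambda_t$ in $\eta\cK$. It has $|z|\le2\eta/b\le c_1\tau$, so by (c),
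\[
1/\tau\lesssim|m|\le2\eta B\lesssim D^2 .
\]
Apply (d) with $\mathfrak a=2\eta^2$ to each of the $O(\log D)$ dyadic ranges of $|m|$. Each contributes measure $O(\tau\eta^2)$. In either case,
\[
|\cT_D|\lesssim\tau\eta^2\log D\lesssim\tau B^{-2}D^2(B/b)^{2/5}\log D\lesssim\tau B^{-2}D^{73/30}\log D .
\]
This implies \eqref{level}, since $73/30<49/20$.

\smallskip
\emph{Step 4: the range $B/b>C_5D^{13/12}$.} Since $B\le b^2$, we have $D\le c_2b$, and Step 2 applies. We refine the covering \eqref{coarse} by means of a long vector that is almost orthogonal to $\nu$.

Put $\beta=D^{1/6}$ and $\eta=\beta/b$, and let $t\in\cT_{D,q}$. By (b),
\[
N_t(\eta\cK)\gtrsim\eta^5B^4bD^{-5}=\beta(\eta B)^4D^{-5}.
\]
On $\eta\cK$ we have $|m_\nu|\le\beta$. By (a), the set $\mathcal R=\Lambda_t\cap\eta\cK\cap\{|m_\nu|\le1\}$ therefore satisfies
\[
\#\mathcal R\gtrsim(\eta B)^4D^{-5}.
\]
Since $\eta B\ge C_5D^{5/4}$, the set $\mathcal R$ contains a nonzero point if $C_5$ is large. Choose a point of $\mathcal R$ with largest $|m|$, and let $p=p(t)$ be the power of $2$ with $p\le|m|<2p$.

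The difference of two points of $\mathcal R$ has $|z|\le4\beta/b^2$, so it satisfies \eqref{zsmall}. By the definition of $q$, the $m$-components of distinct points of $\mathcal R$ are at least $q$ apart. In particular $p\ge q$. These components lie in a slab of radius $2p$ and thickness $2\le2q$, so $\#\mathcal R\lesssim(p/q)^4$. Consequently
\begin{equation}\label{pq}
q\,\eta B\,D^{-5/4}\lesssim p\lesssim\eta B .
\end{equation}
There are thus $O(\log^2D)$ possible pairs $(q,p)$.

Fix such a pair. In each interval of \eqref{coarse}, apply (d) to the chosen long vectors, with $p$ in place of $q$ and with $\mathfrak a=2p\eta/B+\eta/b$. The set of $t$ belonging to the pair has measure at most a constant times
\[
\tau q^2\Big(1+\frac{Dp^2}{qb^2}\Big)\frac{\mathfrak a}{p^2}=\tau\Big(\frac{q^2\mathfrak a}{p^2}+\frac{qD\mathfrak a}{b^2}\Big).
\]
The lower bound in \eqref{pq} and $q\lesssim D$ give
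\[
\frac{q^2\mathfrak a}{p^2}\lesssim\frac1{B^2}\Big(qD^{5/4}+\frac{D^{5/2}}\beta\Big)\lesssim\frac{D^{7/3}}{B^2}.
\]
The upper bound in \eqref{pq} gives $\mathfrak a\lesssim\beta^2/b^2$. Using $B\le b^2$ again, we get
\[
\frac{qD\mathfrak a}{b^2}\lesssim\frac{D^2\beta^2}{b^4}\le\frac{D^{7/3}}{B^2}.
\]
Hence $|\cT_D|\lesssim\tau B^{-2}D^{7/3}\log^2D$, and \eqref{level} follows.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Corollary \ref{wilks}]
For $j=1,2,3$, let $\bar Y_j$ be the sample mean of $\nabla^jl_i(\vartheta_0)-\E\nabla^jl_1(\vartheta_0)$, and let $\bar Y=(\bar Y_1,\bar Y_2,\bar Y_3)$. By Chebyshev's inequality, outside an event of probability $O(1/n)$, $\bar Y$ lies in any prescribed neighborhood of $0$ and the sample mean of $\sup_{\mathcal N}|\nabla^4l_i|$ is bounded by a constant. Then, for small $v$, the average $n^{-1}\sum_i\{l_i(\vartheta_0+v)-l_i(\vartheta_0)\}$ lies between $\varphi_-(\bar Y,v)$ and $\varphi_+(\bar Y,v)$, where
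\[
\varphi_\pm(u,v)=\sum_{j=1}^3\frac1{j!}\big(u_j+\E\nabla^jl_1(\vartheta_0)\big)v^{\otimes j}\pm C|v|^4 .
\]

Fix a small closed ball centered at $0$. Let $m_\pm(u)$ be the maximum of $\varphi_\pm(u,\cdot)$ on this ball, and let $m^0_\pm(u)$ be the maximum on its intersection with $\Omega_0-\vartheta_0$. For $u=0$, each maximum is attained only at $v=0$ and is nondegenerate, by (R2). By the implicit function theorem, the four functions are smooth near $0$, and
\[
2m_\pm(u)=|\mathcal I^{-1/2}u_1|^2+O(|u|^3),\qquad2m^0_\pm(u)=|\Pi_0\mathcal I^{-1/2}u_1|^2+O(|u|^3).
\]
Here $\Pi_0$ is the orthogonal projection onto the image under $\mathcal I^{1/2}$ of the tangent space of $\Omega_0$ at $\vartheta_0$.

Put $H_\pm=2(m_\pm-m^0_\mp)$. By (R3),
\[
nH_-(\bar Y)\le T_{\rm LR}\le nH_+(\bar Y)
\]
with probability $1-O(1/n)$. Standardize the summands of $\bar Y$ within the span of their support. The score multiplied by $\mathcal I^{-1/2}$ has identity covariance, so the common quadratic part of $H_+$ and $H_-$ becomes an orthogonal projection of rank $r$. Theorem \ref{main}(i), applied to $H_+$ and to $H_-$, gives the result.

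Finally, $\varphi_+(\bar Y,\cdot)$ is negative on any fixed small sphere around $0$ when $\bar Y$ is small. If the log-likelihood is concave, it is then smaller everywhere outside the corresponding ball around $\vartheta_0$ than at $\vartheta_0$. This proves (R3) in the concave case.
\end{proof}

\begin{proof}[The example in Remark \ref{opt}]
Let the $X_i$ be uniform on $\{-1,1\}^r$, let $n$ be even, and let $T=|W|^2$. Then $S/2\in\Z^r$, and $\P(S/2=m)\asymp n^{-r/2}$ for $|m|^2\le n$. The variable $T$ takes values in $4\Z/n$ and satisfies $\P(T\le4)\gtrsim1$. It therefore has an atom of mass at least $c/n$, whereas the limit law is continuous.

For $r=4$, Jacobi's four-square formula gives
\[
\P\big(T=4(n-1)/n\big)\asymp n^{-2}\sum_{j\mid n-1}j .
\]
This is not $O(1/n)$ when $n-1$ runs through the products of the first odd primes. For $r\le3$ the largest atom is at least as large as for $r=4$, because adding independent coordinates cannot increase it.
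\end{proof}

\end{document}
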